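\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\def\eps{\varepsilon}

\begin{document}

\title[Large $Y_{k,b}$-tilings by greedy deletion]{Large $Y_{k,b}$-tilings in $k$-uniform hypergraphs by greedy deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y_{k,b}$ denote a pair of $k$-element edges with exactly $b$ common vertices.
Gan, Han, Sun and Wang proved that, for $\alpha\le 1/7$, having
$\binom n3-\binom{n-\alpha n}3+o(n^3)$ edges forces $\alpha n$ disjoint copies of $Y_{3,2}$
in a $3$-uniform hypergraph on $n$ vertices.
We give a short proof of this theorem from first principles.
The copies are removed one at a time, and each is found by using the vertex degrees as weights.
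No regularity lemma, linear programming or analysis of configurations is needed.
The same argument gives the asymptotically optimal edge condition for $s$ disjoint copies of
$Y_{k,b}$ whenever $n\ge 6ks$, with an error term $O(n^{k-1/2})$.
\end{abstract}

\maketitle
\noindent{\bf Keywords:} Hypergraph; Tiling; Erd\H{o}s Matching Conjecture; Greedy algorithm.

\section{Introduction}

A \emph{$k$-uniform hypergraph}, or \emph{$k$-graph}, $H$ has a vertex set $V(H)$ and a set of
$e(H)$ edges, each of which is a $k$-subset of $V(H)$.
For a $k$-graph $F$, an \emph{$F$-tiling of size $s$} in $H$ is a family of $s$ pairwise
vertex-disjoint copies of $F$. Tilings by a single edge are \emph{matchings}.
In 1965 Erd\H{o}s predicted how many edges are needed to force a matching of a given size.

\begin{conj}[\cite{Erdos}]\label{conj:emc}
For $k\ge2$ and $n\ge k(s+1)-1$, every $n$-vertex $k$-graph $H$ with no matching of size $s+1$ satisfies
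\[
e(H)\le\max\left\{\binom{k(s+1)-1}{k},\ \binom nk-\binom{n-s}k\right\}.
\]
\end{conj}

The two terms count the $k$-sets inside a fixed set of $k(s+1)-1$ vertices and the $k$-sets meeting
a fixed set of $s$ vertices.
The case $k=2$ is a theorem of Erd\H{o}s and Gallai~\cite{EG}, and the case $k=3$ was settled by
\L{}uczak and Mieczkowska~\cite{LM} for large $n$ and by Frankl~\cite{Frankl17} in full.
For general $k$, Frankl~\cite{Frankl13} covered the range $n\ge(2k-1)s+k$.
A recent preprint of Chi, Sun and Wang~\cite{CSW} proves the conjecture for every fixed $k$ and
all sufficiently large $s$.

\subsection{$Y_{k,b}$-tilings}
For $k>b\ge1$, write $Y_{k,b}$ for the $k$-graph formed by two edges with exactly $b$ vertices in
common. It has $2k-b$ vertices.
Gan, Han, Sun and Wang proposed that the same two constructions govern $Y_{k,b}$-tilings.

\begin{conj}[\cite{GHSW}]\label{conj:Y}
For $k>b\ge1$ and $n\ge(2k-b)(s+1)-1$, every $n$-vertex $k$-graph $H$ with no $Y_{k,b}$-tiling of
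size $s+1$ satisfies
\[
e(H)\le\max\left\{\binom{(2k-b)(s+1)-1}{k},\ \binom nk-\binom{n-s}k\right\}+o(n^k).
\]
\end{conj}

The case $k=2$ follows from work of Grosu and Hladk\'y~\cite{GH}.
The main result of~\cite{GHSW} is the following theorem, and our purpose is to give a simple proof of it.

\begin{thm}[\cite{GHSW}]\label{thm:main}
Let $\alpha,\eps\in(0,1/7]$ and let $n$ be sufficiently large. If $H$ is a $3$-graph on $n$ vertices with
\[
e(H)\ge\binom n3-\binom{n-\alpha n}3+\eps n^3,
\]
then $H$ has a $Y_{3,2}$-tiling of size at least $\alpha n$, that is, one covering at least
$4\alpha n$ vertices.
\end{thm}

The original proof takes a largest tiling by copies of $Y_{3,2}$ and single edges, bounds the number
of edges on every triple of tiles through a long case analysis, and finishes with the hypergraph
regularity lemma.
Han, Sun and Wang~\cite{HSW} later gave a second proof, which establishes Conjecture~\ref{conj:Y}
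for $(k,b)=(3,2)$ in the whole range $\alpha<1/4$. It also combines regularity with an analysis of
forbidden configurations.
We do not recover that larger range. Our proof of Theorem~\ref{thm:main} consists of two averaging
arguments, the pigeonhole principle and an induction, and it quotes no other result.

The argument works for all $k$ and $b$, and it gives an explicit error term.

\begin{thm}\label{thm:general}
Let $k>b\ge1$ and put $N:=2k-b+\lceil(2k-b-1)^2/k\rceil$.
There is a constant $C=C(k)$ such that the following holds for all sufficiently large $n$ and all
real $s$ with $0<s\le n/N$. If $H$ is a $k$-graph on $n$ vertices with
\[
e(H)\ge\binom nk-\binom{n-s}k+Cn^{k-1/2},
\]
then $H$ has a $Y_{k,b}$-tiling of size at least $s$.
\end{thm}

Here $N=7$ for $(k,b)=(3,2)$, and $N<6k$ always. Thus Conjecture~\ref{conj:Y} holds for
$n\ge6k(s+1)$. For comparison, the result for general $k$ and $b$ in~\cite{GHSW} has the smaller
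error term $O(n^{k-1})$, but it requires $n\ge(2(2k-b)^2+1)(k-1)s+s$.

\subsection{Hamilton cycles in $k$-graphs}
Much of the interest in these tilings comes from Dirac-type problems.
For odd $k\ge7$ and $\ell=(k-1)/2$, Gan, Han, Sun and Wang~\cite{GHSW} showed that the minimum
$(k-3)$-degree forcing a Hamilton $\ell$-cycle in an $n$-vertex $k$-graph, where $k-\ell$ divides $n$, is
\[
\left(1-\Big(1-\frac1{k+1}\Big)^3+o(1)\right)\binom n3 .
\]
Theorem~\ref{thm:main} is the extremal ingredient of that result, so the proof below can be
substituted there. We do not revisit the absorbing and path cover arguments that make up the rest of it.

\medskip
In Section~\ref{sec:main} we state two lemmas and deduce Theorem~\ref{thm:main} from them.
The lemmas are proved in Sections~\ref{sec:weight} and~\ref{sec:deletion}.
Section~\ref{sec:general} proves Theorem~\ref{thm:general} and is not needed for Theorem~\ref{thm:main}.

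\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Until the end of Section~\ref{sec:deletion} we write $Y:=Y_{3,2}$.
The number of edges containing a vertex $v$ is $\deg(v)$, and $H-X$ is the subgraph of $H$ induced on
$V(H)\setminus X$. For a function $w$ on the vertices we put $w(X):=\sum_{v\in X}w(v)$.

The plan is as follows. In a dense enough $3$-graph $H$ on $7m$ vertices we find seven vertices that
contain a copy of $Y$ and whose average degree is at most that of $H$.
Deleting them does not decrease the ratio $e(H)/\binom m3$, so the step can be repeated until only a
bounded number of vertices remain.

Several ingredients have precedents.
Vertex weights enter matching problems as fractional covers, and subtracting the average of the
smallest weights is a device of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS}.
Counting the lightest vertex of an edge twice is the dual form of the fractional $Y$-tilings
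in~\cite{BHS,HSW}; this dual is written out in~\cite{Liu}.
Our weights, however, are read off from the degrees and do not come from a linear program.
In Section~\ref{sec:weight} we compare the triples avoiding a set $S$ with the triples having one
vertex in $S$, in the spirit of Frankl~\cite{Frankl13}.
The reduction to $\alpha=1/7$ by adding vertices of full degree is taken from~\cite{GHSW}.

\subsection{Auxiliary lemmas}
Let $V$ be a set of $7m$ vertices and let $w:V\to[0,\infty)$.
Call a triple $(x,y,z)\in V^3$, with repetitions allowed, \emph{heavy} if
\[
w(x)+w(y)+w(z)+\min\{w(x),w(y),w(z)\}>\frac{w(V)}m,
\]
and \emph{light} otherwise. The order of the entries is irrelevant, so these terms also apply to edges.

\begin{lemma}[Weight lemma]\label{lem:weight}
At most $(7m)^3-(6m)^3=127m^3$ triples in $V^3$ are heavy.
\end{lemma}

\begin{lemma}[Deletion lemma]\label{lem:deletion}
Let $H$ be a $3$-graph on $7m$ vertices with $e(H)\ge\frac{127}6m^3+98m^2$.
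Then some set $X$ of seven vertices contains a copy of $Y$ and satisfies $e(H-X)\ge(1-3/m)\,e(H)$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}
Choose an integer $K=K(\eps)\ge3$ such that $(127+\eps)\binom m3\ge\frac{127}6m^3+98m^2$ for all $m>K$.

\medskip
\noindent\textbf{Remove copies of $Y$ one at a time.}
We claim the following.
\begin{itemize}
\item[($\dagger$)] Every $3$-graph $G$ with $7m$ vertices and at least $(127+\eps)\binom m3$ edges
has a $Y$-tiling of size at least $m-K$.
\end{itemize}
This is trivial for $m\le K$. For $m>K$, Lemma~\ref{lem:deletion} gives a $7$-set $X$ containing a
copy of $Y$ with
\[
e(G-X)\ge\Big(1-\frac3m\Big)(127+\eps)\binom m3=(127+\eps)\binom{m-1}3 .
\]
By induction $G-X$ has a $Y$-tiling of size at least $m-1-K$, and we add the copy inside $X$.

\medskip
\noindent\textbf{Adjust the number of vertices.}
Let $H$ be as in the theorem and put
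\[
p:=\Big\lfloor\frac{n-7\alpha n}6\Big\rfloor\ge0,\qquad m:=\Big\lceil\frac{n+p}7\Big\rceil+K .
\]
Add $p$ new vertices to $H$, together with all triples of the $n+p$ vertices that contain a new vertex.
Then add isolated vertices to obtain a $3$-graph $G$ on $7m$ vertices.
We have $n+p=7m+O(1)$ and $n-\alpha n=6m+O(1)$, with constants depending only on $\eps$.
For large $n$ we therefore have $m\le n$ and
\[
e(G)\ge\binom{n+p}3-\binom{n-\alpha n}3+\eps n^3=\frac{127}6m^3+\eps n^3-O(n^2)\ge(127+\eps)\binom m3 .
\]
By ($\dagger$), $G$ has a $Y$-tiling of size at least $m-K$. At most $p$ of its members use a vertex
outside $H$. Hence at least $m-K-p\ge(n-6p)/7\ge\alpha n$ of them lie in $H$. \qed

\section{The proof of Lemma~\ref{lem:weight}}\label{sec:weight}

If $w(V)=0$, then no triple is heavy. Otherwise we rescale so that $w(V)=m$.
Let $S$ consist of $m$ vertices of largest weight, and let $T$ consist of the other $6m$ vertices.
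Denote the smallest weight in $S$ by $1-\kappa$. Then $w\ge1-\kappa$ on $S$ and $w\le1-\kappa$ on $T$, and
\begin{equation}\label{eq:t}
t:=w(T)=\sum_{x\in S}\big(1-w(x)\big)\le\kappa m .
\end{equation}
As $|V^3\setminus T^3|=127m^3$, it suffices to show that there are no more heavy triples inside $T^3$
than light triples outside it. This is clear if $t=0$, so assume $t>0$. Then $\kappa>0$ by~\eqref{eq:t}.

\medskip
\noindent\textbf{Heavy triples inside $T^3$.}
Suppose that a heavy triple in $T^3$ has weights $a\le b\le c$.
Then $2a+b>1-c\ge\kappa$, so $b>\kappa/3$ and
\[
ab+ac+bc\ge b(2a+b)>\kappa^2/3 .
\]
The sum of $w(x)w(y)+w(x)w(z)+w(y)w(z)$ over all $(x,y,z)\in T^3$ is $3\cdot6m\cdot t^2$, and its terms
are nonnegative. By~\eqref{eq:t}, the number of heavy triples in $T^3$ is thus at most
\[
54mt^2/\kappa^2\le54m^2t/\kappa .
\]

\medskip
\noindent\textbf{Light triples outside $T^3$.}
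For $(x,y,z)\in S\times T\times T$ let
\[
f(x,y,z):=1-w(x)-\tfrac32\big(w(y)+w(z)\big).
\]
We always have $f\le\kappa$. On heavy triples $f<0$, because the smallest of the three weights is at
most $\frac12(w(y)+w(z))$. By~\eqref{eq:t}, the sum of $f$ over $S\times T\times T$ equals
\[
(6m)^2\,t-\tfrac32\cdot m\cdot2\cdot6m\cdot t=18m^2t .
\]
So $S\times T\times T$ contains at least $18m^2t/\kappa$ light triples.
The same holds for $T\times S\times T$ and $T\times T\times S$, which gives at least $54m^2t/\kappa$
light triples outside $T^3$, as required. \qed

\section{The proof of Lemma~\ref{lem:deletion}}\label{sec:deletion}

Let $L$ be a set of three vertices of smallest degree, and let $\delta$ be their average degree.
Define weights on $V:=V(H)$ by
\[
w(v):=0\quad\text{for }v\in L,\qquad w(v):=\deg(v)-\delta\quad\text{for }v\notin L .
\]
These weights are nonnegative, and $w(V)=3e(H)-7m\delta$.

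By Lemma~\ref{lem:weight}, at most $127m^3/6$ edges of $H$ are heavy.
At most $3\binom{7m}2$ edges meet $L$. Since $98m^2>4\binom{7m}2$, more than $\binom{7m}2$ light edges
avoid $L$. From each of them remove one vertex of smallest weight. Two of the resulting pairs coincide.
So there are distinct light edges $xyz$ and $xyz'$ avoiding $L$, in which $z$ and $z'$ respectively
have smallest weight. They form a copy of $Y$. Assuming that $w(z')\le w(z)$, we get
\[
w(\{x,y,z,z'\})\le w(x)+w(y)+2w(z)\le\frac{w(V)}m=\frac{3e(H)}m-7\delta .
\]
Let $X:=L\cup\{x,y,z,z'\}$. The number of edges meeting $X$ is at most
\[
\sum_{v\in X}\deg(v)=7\delta+w(\{x,y,z,z'\})\le\frac{3e(H)}m ,
\]
which proves the lemma. \qed

\section{Large $Y_{k,b}$-tilings: a proof of Theorem~\ref{thm:general}}\label{sec:general}

We follow the same three steps. Put $r:=2k-b$ and $D:=N^k-(N-1)^k$.
The definition of $N$ gives
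\begin{equation}\label{eq:N}
k(N-r)\ge(r-1)^2 .
\end{equation}
Let $|V|=Nm$ and $w:V\to[0,\infty)$. A tuple in $V^k$ with weights $a_1\le\dots\le a_k$ is now called
\emph{heavy} if
\[
(a_1+\dots+a_k)+(a_1+\dots+a_{k-b})>w(V)/m,
\]
and \emph{light} otherwise.

\begin{lemma}\label{lem:weightk}
At most $Dm^k$ tuples in $V^k$ are heavy.
\end{lemma}

\begin{proof}
As in Section~\ref{sec:weight}, we may assume that $w(V)=m$. Let $S$ consist of $m$ vertices of largest
weight, let $1-\kappa$ be the smallest weight in $S$, and let $T:=V\setminus S$ and $t:=w(T)$.
Then~\eqref{eq:t} holds. Since $|V^k\setminus T^k|=Dm^k$, we again compare the heavy tuples inside $T^k$
with the light tuples outside it, and we may assume that $t>0$ and $\kappa>0$.

The $k-b$ smallest weights of a tuple add up to at most $\frac{k-b}{k-1}$ times the sum of any $k-1$ of
its weights. So every heavy tuple $(x_1,\dots,x_k)$, in any order, satisfies
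\begin{equation}\label{eq:f}
f(x_1,\dots,x_k):=1-w(x_1)-\frac{r-1}{k-1}\big(w(x_2)+\dots+w(x_k)\big)<0 .
\end{equation}

Consider a heavy tuple in $T^k$ with weights $a_1\le\dots\le a_k$, and let $\sigma:=a_1+\dots+a_{k-1}$.
As $a_k\le1-\kappa$, inequality~\eqref{eq:f} gives $\sigma>\kappa(k-1)/(r-1)$.
Using $\sum_{i<k}a_i^2\le a_k\sigma$ and $a_k\ge\sigma/(k-1)$, we obtain
\[
\sum_{i<j}a_ia_j=\frac12\Big(\sigma^2-\sum_{i<k}a_i^2\Big)+a_k\sigma
\ge\frac{\sigma(\sigma+a_k)}2\ge\frac{k\sigma^2}{2(k-1)}>\binom k2\frac{\kappa^2}{(r-1)^2}.
\]
The sum of the left-hand side over all tuples in $T^k$ is $\binom k2|T|^{k-2}t^2$.
By~\eqref{eq:t}, $T^k$ therefore contains at most $(r-1)^2m|T|^{k-2}t/\kappa$ heavy tuples.

On $S\times T^{k-1}$ we have $f\le\kappa$, and the sum of $f$ over this set is
\[
|T|^{k-1}t-(r-1)m|T|^{k-2}t=(N-r)m|T|^{k-2}t .
\]
By~\eqref{eq:f} and symmetry, at least $k(N-r)m|T|^{k-2}t/\kappa$ light tuples have exactly one entry
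in $S$. The lemma now follows from~\eqref{eq:N}.
\end{proof}

\begin{lemma}\label{lem:deletionk}
Let $H$ be a $k$-graph on $Nm$ vertices with $e(H)\ge Dm^k/k!+N^km^{k-1}$.
Then some set $X$ of $N$ vertices contains a copy of $Y_{k,b}$ and satisfies $e(H-X)\ge(1-k/m)\,e(H)$.
\end{lemma}

\begin{proof}
Let $L$ consist of $N-r$ vertices of smallest degree, and let $\delta$ be their average degree.
Put $w:=0$ on $L$ and $w(v):=\deg(v)-\delta$ elsewhere, so that $w\ge0$ and $w(V(H))=ke(H)-Nm\delta$.
At most $Dm^k/k!$ edges are heavy, and at most $(N-r)(Nm)^{k-1}$ edges meet $L$.
Hence more than $(k-b)(Nm)^{k-1}$ light edges avoid $L$.

Write each of these edges as $B\cup P$, where $B$ consists of $b$ of its vertices of largest weight and
$P$ consists of the other $k-b$.
Some set $B$ occurs with more than $(k-b)(Nm)^{k-b-1}$ different sets $P$.
A fixed $(k-b)$-set meets at most that many $(k-b)$-sets, so two of these sets, say $P$ and $P'$, are
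disjoint. The edges $B\cup P$ and $B\cup P'$ form a copy of $Y_{k,b}$.
Assuming that $w(P')\le w(P)$, we have
\[
w(B\cup P\cup P')\le w(B)+2w(P)\le ke(H)/m-N\delta .
\]
Thus $X:=L\cup B\cup P\cup P'$ has $N$ vertices and degree sum at most $ke(H)/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $A:=2(Dk^2+k!N^k)$ and $K:=\lceil\sqrt n\,\rceil$, where $n$ is large enough that $K\ge A$.
For $m>K$ we have $k!\binom mk\ge m^k-k^2m^{k-1}\ge m^k/2$, and so
\[
\Big(D+\frac AK\Big)\binom mk\ge\frac{Dm^k-Dk^2m^{k-1}+Am^{k-1}/2}{k!}=\frac{Dm^k}{k!}+N^km^{k-1}.
\]
Also $(1-k/m)\binom mk=\binom{m-1}k$. Lemma~\ref{lem:deletionk} and induction on $m$ now show, as
for~($\dagger$), that every $k$-graph with $Nm$ vertices and at least $(D+A/K)\binom mk$ edges has a
$Y_{k,b}$-tiling of size at least $m-K$.

Put $p:=\lfloor(n-Ns)/(N-1)\rfloor\ge0$ and $m:=\lceil(n+p)/N\rceil+K$.
Add $p$ new vertices to $H$, with all $k$-sets of the $n+p$ vertices that contain a new vertex.
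Then add isolated vertices to obtain a $k$-graph $G$ on $Nm$ vertices.
We have $n+p=Nm+O(\sqrt n)$ and $n-s=(N-1)m+O(\sqrt n)$, with constants depending only on $k$.
Hence, if $C$ is large in terms of $k$,
\[
e(G)\ge\binom{n+p}k-\binom{n-s}k+Cn^{k-1/2}
\ge\frac{Dm^k}{k!}+\frac C2n^{k-1/2}\ge\Big(D+\frac AK\Big)\binom mk .
\]
So $G$ has a $Y_{k,b}$-tiling of size at least $m-K$, and at least $m-K-p\ge(n-(N-1)p)/N\ge s$ of its
members lie in $H$.
\end{proof}

\end{document}
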